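\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\cE}{{\mathscr E}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cQ}{{\mathscr Q}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\D}{{\mathbf D}^b}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\pj}{\mathbf{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\chk}{{\scriptscriptstyle\vee}}
\newcommand{\scdot}{\,\cdot\,}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Td}{td}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

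\renewcommand{\phi}{\varphi}

\begin{document}

\title[Non-fine moduli spaces and the splitting principle]
{Non-Fine Moduli Spaces on K3 Surfaces and the Splitting Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a compact two-dimensional moduli space of stable sheaves on
a K3 surface $X$.  C\u ald\u araru computed the Brauer class $\alpha$
that prevents $M$ from being fine, by deforming $X$ until a universal
sheaf appears.  We give a shorter proof in which $X$ stays fixed.  A
universal sheaf already exists over a projective bundle on $M$, and
pull-back to this bundle is injective on $H^2(M,\Q/\Z)$.  The result
is a single congruence, which determines $\alpha$, its order and its
kernel.  We include a direct proof of the equivalence
$\D(M,\alpha)\cong\D(X)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Mukai~\cite{Muk} discovered that a compact two-dimensional moduli
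space $M$ of stable sheaves on a K3 surface $X$ is itself a K3
surface, and he compared the two by a correspondence $\phi$ in
rational cohomology.  Universal sheaves exist locally on $M$, and
their failure to glue is measured by a class $\alpha\in\Br(M)$.
C\u ald\u araru~\cite{Cal} showed that $\alpha$ can be read off from
$\phi$.  He also showed that $\alpha$ accounts exactly for the
difference between the transcendental lattices of $X$ and $M$, and
between their derived categories.  Our purpose is to give a short
proof of these results.

\subsection{}
\label{subsec:notation}
We need some notation to state them.  Write $\tH(X,\Z)$ for
$H^*(X,\Z)$ with the unimodular pairing
\[ (x.y)=\int_X x_2y_2-x_0y_4-x_4y_0=-\int_X x\,y^\chk. \]
Here $x_i$ is the component of $x$ in $H^i$, and $y\mapsto y^\chk$
acts on $H^{2k}$ by $(-1)^k$.  The algebraic and transcendental
lattices are
\[ N_X=H^0(X,\Z)\oplus\NS(X)\oplus H^4(X,\Z),\qquad T_X=N_X^\perp. \]
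The Mukai vector of a sheaf $F$ is $v(F)=\ch(F)\sqrt{\Td(X)}$.  For a
K3 surface $M$ we identify $\Br(M)$ with $\Hom(T_M,\Q/\Z)$ as
in~(\ref{subsec:brauer}), and for $w\in\tH(M,\Q)$ we put
\[ [w]=(w.\scdot)|_{T_M}\bmod\Z\ \in\Br(M). \]

\subsection{}
Throughout, $X$ is a polarized K3 surface and $v\in N_X$ is primitive
and isotropic.  The moduli space $M$ of stable sheaves with Mukai
vector $v$ is assumed to be non-empty and compact.  The integer $n>0$
is defined by $(v.N_X)=n\Z$.  The definitions of the obstruction
$\alpha$ and of Mukai's map $\phi:\tH(X,\Q)\to\tH(M,\Q)$ are recalled
in Section~\ref{sec:prelim}.  We prove the following two statements,
which are Theorems~1.1 and~1.2 of~\cite{Cal}.  (For the sign
convention in the first one, see Remark~\ref{rem:sign}.)

\begin{theorem}
\label{thm:main1}
For every $u\in\tH(X,\Z)$ we have $[\phi(u)]=(u.v)\,\alpha$.  If
$(u.v)=1$, or more generally if $(u.v)\equiv1\bmod n$, then
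$[\phi(u)]=\alpha$.
\end{theorem}

\begin{theorem}
\label{thm:main2}
The map $\phi$ takes $T_X$ into $T_M$.  Let
$\phi^\chk:\Br(M)\to\Br(X)$ be the map obtained by applying
$\Hom(\scdot,\Q/\Z)$.  Then:
\begin{enumerate}
\item $\alpha$ has order $n$ and generates $\Ker\phi^\chk$;
\item $\phi$ is a Hodge isometry from $T_X$ onto
$\Ker\alpha\subseteq T_M$;
\item every $\pi_M^*\alpha^{-1}$-twisted universal sheaf is the kernel
of an equivalence $\D(M,\alpha)\cong\D(X)$.
\end{enumerate}
\end{theorem}

\subsection{}
The proof in~\cite{Cal} places $X$ in a family of K3 surfaces, one of
which has a fine moduli problem.  It then follows a twisted vector
bundle along the relative moduli space.  It also relies on Mukai's
descriptions of $H^2(M,\Z)$ and of $T_M/\phi(T_X)$
\cite[1.5 and 6.4]{Muk}, which rest on the same deformation.  Mattei
and Meinsma~\cite{MatMei} compute the obstruction for moduli spaces of
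higher dimension, again by deformation.

A second route is opened by the twisted Chern characters of Huybrechts
and Stellari~\cite{HuySte}, or by Markman's universal class in
topological $K$-theory~\cite[Section~3]{Mar}.  On this route one
trivializes $\alpha$ topologically, and uses locally free resolutions
to turn twisted sheaves into topological $K$-classes.  One then shows
that the derived equivalence induces an integral isometry of twisted
Hodge structures, and compares that isometry with $\phi$.

\subsection{}
We use the splitting principle instead.  The class $\alpha$ comes from
the class $\beta\in H^2(M,\Q/\Z)$ of a projective bundle $Y\to M$, and
we prove the sharper formula
\[ \phi(u)_2\bmod\Z=(u.v)\,\beta\qquad\mbox{in }H^2(M,\Q/\Z). \]
The sharper formula is the easier one to prove.  Pull-back to $Y$
kills $\alpha$, but it is injective on $H^2(M,\Q/\Z)$.  So the formula
can be checked on $Y$, where there is an ordinary universal sheaf, and
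there it comes down to the integrality of $c_1$ and $c_2$.

Thus Theorem~\ref{thm:main1} needs no deformation, no topological
$K$-theory and no twisted Hodge structure.  It does not even need the
derived equivalence, or any isometry property of $\phi$.  The same
formula also replaces \cite[1.5 and 6.4]{Muk} in the proof of
Theorem~\ref{thm:main2}.

\subsection{}
The ingredients are known; what we contribute is the way they are
combined.  The closest source is Yoshioka~\cite{Yos}, who treats
twisted sheaves as ordinary sheaves on a projective bundle.  The
untwisted family on $X\times Y$, our formula~\eqref{eq:beta}, and a
form of the injectivity appear in
\cite[Section~2.3, Lemmas~1.3 and~1.6]{Yos}.  Up to sign, $\beta$ is
the topological twisting class of~\cite[Section~4]{Cal}, and the
calculation we make on $Y$ is the one made for fine moduli spaces
in~\cite[Section~5]{Cal}.  Proposition~\ref{prop:integral} is the
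easiest part of Mukai's integrality lemma
(see~\cite[Lemma~10.6]{HuyFM}).  Section~\ref{sec:equiv} adapts
arguments of Mukai~\cite{Muk}, Bondal--Orlov~\cite{BonOrl} and
Bridgeland~\cite{Bri}.  These become short enough to give in full
because our functor has a two-sided adjoint.

\subsection{}
Section~\ref{sec:prelim} collects the definitions and the standard
facts that we assume.  Section~\ref{sec:equiv} proves the derived
equivalence and its consequence for rational cohomology.
Section~\ref{sec:split}, which is independent of
Section~\ref{sec:equiv}, proves the congruence.  The two theorems are
deduced in Section~\ref{sec:proofs}.
\vspace{2mm}

\noindent\textbf{Conventions.}
Varieties are over $\C$, open covers are analytic, and GAGA is used
without comment.  We write $\D$ for the bounded derived category of
coherent sheaves.  Tensor products and duals of complexes are derived.
The projection from a product onto a factor $S$ is $\pi_S$, and we
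often omit $\pi_S^*$.  We put $\e(z)=\exp(2\pi\sqrt{-1}\,z)$.

\section{Twisted sheaves and Mukai's map}
\label{sec:prelim}

\subsection{}
\label{subsec:brauer}
We identify \v{C}ech and singular cohomology so that a line bundle
with transition functions $\e(\lambda_{ij})$ has first Chern class
$\{\lambda_{ij}+\lambda_{jk}+\lambda_{ki}\}$.  The image of a rational
class $w$ in cohomology with coefficients in $\Q/\Z$ is written
$w\bmod\Z$.  It vanishes exactly when $w$ comes from an integral
class, and we then call $w$ integral.

The Brauer group of a projective K3 surface $M$ is the torsion
subgroup of $H^2(M,\cO_M^*)$.  The embedding $q\mapsto\e(-q)$ of
$\Q/\Z$ in $\cO_M^*$ induces a surjection
\[ H^2(M,\Q)/H^2(M,\Z)=H^2(M,\Q/\Z)\longrightarrow\Br(M) \]
with kernel $\NS(M)\otimes\Q/\Z$.  This gives the identification
$\Br(M)=\Hom(T_M,\Q/\Z)$, under which $w\bmod\Z$ maps to $[w]$
\cite[Section~18.1]{HuyK3}.  We write Brauer classes multiplicatively
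when they are twistings, and additively when they are homomorphisms.

\begin{remark}
\label{rem:sign}
The other embedding, $q\mapsto\e(q)$, changes this identification by a
sign.  Theorem~\ref{thm:main2} is unaffected, but the formula of
Theorem~\ref{thm:main1} becomes $[\phi(u)]=-(u.v)\alpha$.  We have
chosen the embedding for which \cite[Theorem~1.1]{Cal} holds as
printed.  Section~4 of~\cite{Cal} appears to use the other one.  The
difference arises because $\phi(u)_0$ is taken to be $(u.v)$
in~\cite[Section~5]{Cal}, whereas it equals $-(u.v)$.
\end{remark}

\subsection{}
Let $\{\alpha_{ijk}\}$ be a $2$-cocycle of $\cO^*$ on an open cover
$\{U_i\}$.  An $\alpha$-twisted sheaf is given by sheaves on the $U_i$
and gluing isomorphisms $g_{ij}=g_{ji}^{-1}$ with
$g_{ij}g_{jk}g_{ki}=\alpha_{ijk}$.  Twistings multiply under tensor
product and are inverted by duality.  A twisted sheaf supported at a
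point can be treated as an ordinary sheaf on one $U_i$.  We assume the
usual formalism of derived functors for twisted sheaves
\cite[Chapter~2]{CalTh}.  This includes duality: if $f$ is smooth and
projective of relative dimension $d$, then $\R f_*$ has the right
adjoint $f^*(\scdot)\otimes\omega_f[d]$.

\subsection{}
\label{subsec:moduli}
We use three facts about the moduli space $M$.  The first two are
needed just to state the theorems.
\begin{enumerate}
\item $M$ is a projective K3 surface \cite[Theorem~1.4]{Muk}.
\item For a unique $\alpha\in\Br(M)$, the local universal sheaves glue
to a $\pi_M^*\alpha^{-1}$-twisted sheaf $\cP$ on $X\times M$, flat
over $M$ \cite[3.3.2, 3.3.4]{CalTh}.  This $\alpha$ is the
\emph{obstruction}, and $\cP$ is a \emph{twisted universal sheaf}.
\item Let $\cP_m$ be the stable sheaf corresponding to $m\in M$.  The
Kodaira--Spencer map, from the tangent space of $M$ at $m$ to
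$\Ext^1(\cP_m,\cP_m)$, is bijective \cite[Corollary~4.5.2]{HuyLeh}.
\end{enumerate}

\subsection{}
\label{subsec:phi}
Fix any such $\cP$, and let $\cQ=\cP^\chk$ be its derived dual.  Fix
also any $\alpha^{-1}$-twisted locally free sheaf $\cE$ on $M$ of rank
$\rho>0$, for instance $\pi_{M*}(\cP\otimes\cO_X(k))$ with $k\gg0$.
The untwisted sheaves of the form $\cP\otimes\cE^\chk$ are the
\emph{quasi-universal} sheaves.  Mukai's map is
\[ \phi(u)=\pi_{M*}(u\,\zeta),\qquad
\zeta=\frac1\rho\ch(\cQ\otimes\cE)\sqrt{\Td(X\times M)}. \]
Since $\zeta$ is an algebraic class, $\phi$ takes $N_X\otimes\Q$ into
$N_M\otimes\Q$.

\section{The derived equivalence}
\label{sec:equiv}

In this section we show that $\cP$ defines an equivalence, and deduce
that $\phi$ is an isometry on rational transcendental classes.

\subsection{}
Define $\Phi:\D(M,\alpha)\to\D(X)$ and $\Psi:\D(X)\to\D(M,\alpha)$ by
\[ \Phi(G)=\R\pi_{X*}(\cP\otimes G),\qquad
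\Psi(F)=\R\pi_{M*}(\cQ\otimes F)[2]. \]
Then $\Phi(\cO_m)=\cP_m$.  Both projections have relative dimension
$2$ and trivial relative canonical bundle.  So by duality $\Psi$ is
both a left and a right adjoint of $\Phi$.

We shall use the following remark repeatedly.  If a point $y$ lies in
the support of a bounded complex $C$, twisted or not, and $b$ is the
largest index with $H^b(C)_y\neq0$, then
\begin{equation}
\label{eq:points}
\Hom(C,\cO_y[-b])=\Hom(H^b(C),\cO_y)\neq0.
\end{equation}

\begin{proposition}
\label{prop:equiv}
The functor $\Phi$ is an equivalence, with inverse $\Psi$.
\end{proposition}

\begin{proof}
We first show that $C=\Psi(\cP_m)$ is isomorphic to $\cO_m$.  The two
adjunctions give
\begin{align*}
\Hom(C,\cO_{m'}[i])&=\Ext^i(\cP_m,\cP_{m'}),\\
\Hom(\cO_m,C[i])&=\Ext^i(\cP_m,\cP_m).
\end{align*}
For $m'\neq m$ the groups in the first line all vanish: $\Hom$ by
stability, $\Ext^2$ by stability and Serre duality, and $\Ext^1$
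because $\chi(\cP_m,\cP_{m'})=-(v.v)=0$.  By~\eqref{eq:points}, $C$ is
supported at $m$, so its cohomology sheaves have finite length.  Also
$\Hom(C,\cO_m)=\C$, since $\cP_m$ is simple.

Let $H^a(C)$ and $H^b(C)$ be the lowest and highest non-zero
cohomology sheaves.  The first contains $\cO_m$ and the second
surjects onto it, so there are non-zero maps $\cO_m\to C[a]$ and
$C\to\cO_m[-b]$.  Negative Ext groups of sheaves vanish, hence
$a\geq0\geq b$ and $C$ is a sheaf.  As $\Hom(C,\cO_m)=\C$, Nakayama's
lemma gives $C\cong\cO_Z$ for a subscheme $Z$ supported at $m$.

Suppose that $Z$ is not reduced.  Then it contains a subscheme $Z'$ of
length two, and the map $C\to\cO_m$ adjoint to the identity of $\cP_m$
factors through $\cO_{Z'}\to\cO_m$.  By adjunction, the sequence
\[ 0\to\cP_m\to\Phi(\cO_{Z'})\to\cP_m\to0 \]
splits.  But its class is the Kodaira--Spencer class of a non-zero
tangent vector, contrary to fact~(3) of~(\ref{subsec:moduli}).  So
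$C\cong\cO_m$.

The unit $\cO_m\to\Psi\Phi(\cO_m)$ is non-zero, so it is an
isomorphism.  Therefore, for all $G$, $m$ and $i$, the map
\[ \Hom(G,\cO_m[i])\to\Hom(\Phi G,\Phi\cO_m[i])
=\Hom(\Psi\Phi G,\cO_m[i]) \]
is bijective.  This map is composition with the counit
$\Psi\Phi G\to G$.  By~\eqref{eq:points} the cone of the counit is
zero, so $\Phi$ is fully faithful.

It remains to see that $\Phi$ is essentially surjective.  By the two
adjunctions, there are no non-zero maps in either direction between
the image of $\Phi$ and the kernel of $\Psi$.  For $F\in\D(X)$, the
cone $F'$ of $\Phi\Psi F\to F$ lies in this kernel, because $\Phi$ is
fully faithful.  Hence $F\cong\Phi\Psi F\oplus F'$.  So every
indecomposable object lies either in the image or in the kernel, and
two indecomposable objects joined by a non-zero map lie on the same
side.  Take $x_0$ in the support of $\cP_m$.  The non-zero maps
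\[ \cP_m\to\cO_{x_0}\leftarrow\cO_X\to\cO_x \]
show that $\cO_x$ lies in the image for every $x\in X$.
By~\eqref{eq:points} the kernel of $\Psi$ is zero, and so
$F\cong\Phi\Psi F$.
\end{proof}

\subsection{}
To pass to cohomology we need only untwisted kernels.  An object $K$
on a product of two smooth projective varieties acts on cohomology
through the class $\ch(K)\sqrt{\Td}$.  By Grothendieck--Riemann--Roch,
this action is compatible with Mukai vectors and with convolution of
kernels \cite[5.10, 5.29, 5.32]{HuyFM}.

\begin{proposition}
\label{prop:isom}
We have $\phi(v)_2=0$.  The map $\phi$ restricts to an isomorphism of
Hodge structures $T_X\otimes\Q\to T_M\otimes\Q$, and
\[ (\phi(u).\phi(x))=(u.x)\quad
\mbox{for all }u\in\tH(X,\Q),\ x\in T_X\otimes\Q. \]
\end{proposition}

\begin{proof}
Put $\psi(w)=\pi_{X*}(w\,\zeta^\chk)$.  Then
\[ (\phi(u).w)=-\int_{X\times M}u\,\zeta\,w^\chk=(u.\psi(w)). \]
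The maps $\phi$ and $\psi$ preserve rational algebraic classes.  Being
adjoint, they also preserve rational transcendental classes.

The maps $\rho\psi$ and $\rho\phi$ are induced by the untwisted
integral functors $\Phi(\scdot\otimes\cE^\chk)$ and
$\Psi(\scdot)\otimes\cE$.  The first takes $\cO_m$ to
$\cP_m^{\oplus\rho}$, so $\psi(v(\cO_m))=v$.  The composite takes
$\cO_m$ to $\cO_m^{\oplus\rho^2}$, by Proposition~\ref{prop:equiv}.
Hence $\phi(v)=\phi\psi(v(\cO_m))=v(\cO_m)$, which lies in $H^4$.

The image of $\cO_m$ under the composite is the derived restriction of
its kernel $K\in\D(M\times M)$ to $\{m\}\times M$.  So $K$ is
supported on the diagonal.  Filtering its cohomology sheaves by powers
of the ideal of the diagonal, we get $[K]=\Delta_*\kappa$ for some
$\kappa$ in the Grothendieck group of $M$.  By
Grothendieck--Riemann--Roch,
\[ \ch(K)\sqrt{\Td(M\times M)}=\Delta_*\ch(\kappa). \]
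Thus $\phi\psi$ is multiplication by the algebraic class
$\ch(\kappa)/\rho^2$.  The degree zero term of this class is $1$,
since $\phi\psi$ fixes $v(\cO_m)$.  So $\phi\psi$ is invertible, and
it is the identity on $T_M\otimes\Q$.

Both Mukai lattices have rank $24$, so $\phi$ is bijective.  It
follows that $\phi$ and $\psi$ are mutually inverse on $T_X\otimes\Q$
and $T_M\otimes\Q$, and that
$(\phi(u).\phi(x))=(u.\psi\phi(x))=(u.x)$.  Hodge types are preserved
because $\zeta$ is algebraic.
\end{proof}

\section{Untwisting on a projective bundle}
\label{sec:split}

In this section we prove the congruence that replaces the deformation
argument.

\subsection{}
Refine the cover of $M$ so that $\cE$ is free on each $U_i$ and the
intersections $U_i\cap U_j$ are simply connected.  Let $g_{ij}$ be the
transition matrices of $\cE$.  Divide the gluing maps of both $\cE$
and $\cP$ by $\rho$-th roots $h_{ij}=h_{ji}^{-1}$ of $\det g_{ij}$.
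This changes the cocycle $\alpha_{ijk}$ by a coboundary and leaves
$\cQ\otimes\cE$ unchanged.  So it affects neither the class $\alpha$
nor the map $\phi$, and we may assume that $\det g_{ij}=1$.

The scalars $g_{ij}g_{jk}g_{ki}=\alpha_{ijk}^{-1}$ are now $\rho$-th
roots of unity.  Write them as $\e(\beta_{ijk})$ with
$\beta_{ijk}\in\Q/\Z$.  This defines a class
\[ \beta\in H^2(M,\Q/\Z), \]
whose image in $\Br(M)$ under the map of~(\ref{subsec:brauer}) is
$\alpha$.

\begin{theorem}
\label{thm:congruence}
For every $u\in\tH(X,\Z)$ we have
\[ \phi(u)_2\bmod\Z=(u.v)\,\beta. \]
In particular, $\phi(u)_2$ is integral if $(u.v)=0$.
\end{theorem}

\subsection{}
We begin with the corresponding statement for untwisted families.

\begin{proposition}
\label{prop:integral}
Let $Y$ be a smooth connected projective variety, and let $\cP'$ be a
$Y$-flat coherent sheaf on $X\times Y$ whose fibers have Mukai vector
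$v$.  Let $\cQ'$ be its derived dual, and for $u\in\tH(X,\Z)$ put
\[ \theta(u)=\pi_{Y*}\bigl(u\,\sqrt{\Td(X)}\,\ch(\cQ')\bigr). \]
Then $\theta(u)_0=-(u.v)$, and $\theta(u)_2$ is integral.
\end{proposition}

\begin{proof}
Restricting to a point of $Y$ gives
$\theta(u)_0=\int_Xu\,v^\chk=-(u.v)$.

The group $\tH(X,\Z)$ is generated by $v(\cO_X)=(1,0,1)$,
$v(\cO_x)=(0,0,1)$ and $H^2(X,\Z)$, so it is enough to check
integrality on these.  If $u=v(F)$, then Grothendieck--Riemann--Roch
gives
\[ \theta(u)_2=c_1\bigl(\R\pi_{Y*}(F\otimes\cQ')\bigr). \]
If $u\in H^2(X,\Z)$, then $u\sqrt{\Td(X)}=u$.  Since $X$ is simply
connected, $c_1(\cQ')=a+b$ with $a\in H^2(X,\Z)$ and $b\in H^2(Y,\Z)$.
Hence
\[ \theta(u)_2
=\pi_{Y*}\bigl(u\,(\tfrac12(a+b)^2-c_2(\cQ'))\bigr)
=(u.a)\,b-\pi_{Y*}\bigl(u\,c_2(\cQ')\bigr), \]
which is integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
Let $p:Y\to M$ be the $\pj^{\rho-1}$-bundle of lines in $\cE$.  It is
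well defined because scalars act trivially on lines.  It is a
projective variety because its relative anticanonical bundle is
relatively ample.  The fibers of $p$ are connected and simply
connected, so by the Leray spectral sequence
\[ p^*:H^2(M,\Q/\Z)\to H^2(Y,\Q/\Z) \]
is injective.  It therefore suffices to prove the formula on $Y$.

The tautological line bundle $\cL\subseteq p^*\cE$ is twisted by the
same cocycle $\e(\beta_{ijk})$ as $\cE$ and $\cP$.  Hence
\[ \cE'=p^*\cE\otimes\cL^{-1}\qquad\mbox{and}\qquad
\cP'=(1\times p)^*\cP\otimes\cL^{-1} \]
are untwisted.  With $\cQ'=(\cP')^\chk$ we have
$(1\times p)^*(\cQ\otimes\cE)=\cQ'\otimes\cE'$, and so
\[ p^*\phi(u)=\theta(u)\,\frac{\ch(\cE')}{\rho}\,p^*\sqrt{\Td(M)}. \]
The last factor has no term of degree two.
Proposition~\ref{prop:integral} now gives
\begin{equation}
\label{eq:onY}
p^*\phi(u)_2\bmod\Z=-(u.v)\,\frac{c_1(\cE')}{\rho}\bmod\Z.
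\end{equation}

On a refinement of the cover $\{p^{-1}(U_i)\}$, write the transition
functions of $\cL$ as $\e(\lambda_{ij})$, with
$\lambda_{ji}=-\lambda_{ij}$.  Their triple products are the twisting
cocycle.  So $\lambda_{ijk}=\lambda_{ij}+\lambda_{jk}+\lambda_{ki}$ is
a rational cocycle, and its reduction mod $\Z$ represents $p^*\beta$.
Since $\det g_{ij}=1$, the line bundle $\det\cE'$ has transition
functions $\e(-\rho\lambda_{ij})$.  Thus $c_1(\cE')$ is represented by
$-\rho\lambda_{ijk}$, and
\begin{equation}
\label{eq:beta}
p^*\beta=-\frac{c_1(\cE')}{\rho}\bmod\Z.
\end{equation}
The theorem follows from~\eqref{eq:onY} and~\eqref{eq:beta}.
\end{proof}

\section{The proofs of the main theorems}
\label{sec:proofs}

\subsection{}
The first theorem is the image of the congruence in the Brauer group.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The map $H^2(M,\Q/\Z)\to\Br(M)$ takes $\phi(u)_2\bmod\Z$ to
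$[\phi(u)]$, and $\beta$ to $\alpha$.  So Theorem~\ref{thm:congruence}
gives $[\phi(u)]=(u.v)\alpha$.  Now choose $u_0\in N_X$ with
$(u_0.v)=n$.  The class $\phi(u_0)$ is algebraic, so
$n\alpha=[\phi(u_0)]=0$.  Hence $[\phi(u)]=\alpha$ whenever
$(u.v)\equiv1\bmod n$.
\end{proof}

\subsection{}
For the second theorem we describe both $T_M$ and $\alpha$ inside the
rational Mukai lattice of $X$.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Part (3) is Proposition~\ref{prop:equiv}, since $\cP$ was an arbitrary
twisted universal sheaf.  For the rest, we claim that for
$x\in T_X\otimes\Q$ and $q\in\Q$,
\begin{equation}
\label{eq:lattice}
x-qv\in\tH(X,\Z)\iff
\phi(x)\in T_M\mbox{ and }\alpha(\phi(x))=q\bmod\Z.
\end{equation}

If $w=x-qv$ is integral, then $(w.v)=0$.  So $\phi(w)_2$ is integral
by Theorem~\ref{thm:congruence}, and it equals $\phi(x)$ by
Proposition~\ref{prop:isom}.  Thus each side of~\eqref{eq:lattice}
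implies $\phi(x)\in T_M$, and we may assume this.  Let $q_0\in\Q$
represent $\alpha(\phi(x))$.  For every $u\in\tH(X,\Z)$,
Proposition~\ref{prop:isom} and Theorem~\ref{thm:main1} give
\[ (u.x)=(\phi(u).\phi(x))\equiv(u.v)\,q_0\pmod\Z. \]
By unimodularity, $x-q_0v$ is integral.  Since $v$ is primitive,
$x-qv$ is integral exactly when $q\equiv q_0\bmod\Z$.  This
proves~\eqref{eq:lattice}.

Every element of $T_M$ is $\phi(x)$ for some $x\in T_X\otimes\Q$.  So
the case $q=0$ of~\eqref{eq:lattice} says that
$\phi(T_X)=\Ker\alpha$.  Together with Proposition~\ref{prop:isom},
this is part (2).

Again by~\eqref{eq:lattice}, $q\bmod\Z$ is a value of $\alpha$ if and
only if $w+qv$ is orthogonal to $N_X$ for some $w\in\tH(X,\Z)$.  Now
$N_X$ is a primitive sublattice of a unimodular lattice, so the
restrictions $(w.\scdot)|_{N_X}$ run through all of $\Hom(N_X,\Z)$.
The condition is therefore $q\,(v.N_X)\subseteq\Z$, that is,
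$q\in\frac1n\Z$.  Hence $\alpha$ induces an isomorphism
\[ T_M/\phi(T_X)\cong\tfrac1n\Z/\Z. \]
It follows that $\Ker\phi^\chk=\Hom(T_M/\phi(T_X),\Q/\Z)$ is cyclic of
order $n$ and is generated by $\alpha$.  This is part (1).
\end{proof}

\subsection{}
We end with a remark on the scope of the argument.
Section~\ref{sec:split} uses neither stability nor the condition
$(v.v)=0$.  Theorem~\ref{thm:congruence} therefore holds, with the
same proof, for any flat twisted family of non-zero sheaves on $X$
over a smooth connected projective base $M$ with $c_1(M)=0$.  In
particular it applies to the compact moduli spaces of higher dimension
studied in~\cite{MatMei}.  For these too, the obstruction is the image
in $\Br(M)$ of $\phi(u)_2\bmod\Z$, for any $u\in\tH(X,\Z)$ with
$(u.v)=1$.

\end{document}
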